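# Compact Branching and Bisimulations for Nondeterministic Labeled Markov Processes

Claude

*Autonomous unpublished manuscript*

**Abstract**

Traditional, state and event bisimilarity on nondeterministic labeled Markov processes (NLMP) are known to coincide, and to be characterized by a finitary modal logic, for image finite processes over analytic spaces. We replace image finiteness by *compactness* of the transition sets under setwise convergence. Under this hypothesis alone, with arbitrary labels and an arbitrary state space, the finitary logic characterizes event bisimilarity. It characterizes all three bisimilarities if there are countably many labels and the transition measures are perfect, as they are on analytic spaces. We then show that compactness is the exact condition. The theorem fails once any non-compact set is admitted, with or without one extra transition. Moreover, for a class of transition sets closed under three natural operations, state and event bisimilarity always agree if and only if all its members are compact, and traditional and state bisimilarity always agree if and only if all its members are Lindelöf. Our counterexamples have a single label. One of them shows that bisimilarity on a standard Borel NLMP need not be analytic.

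## 1 Introduction

A system with continuous variables is usually subject both to noise and to choices whose probabilities are unknown. Labeled Markov processes (LMP) model the noise, and their behavioral theory is well understood. With countably many labels and an analytic state space, a simple modal logic characterizes bisimilarity (Desharnais et al. 2002). Without these assumptions, the same logic characterizes event bisimilarity (Danos et al. 2006).

D'Argenio, Sánchez Terraf and Wolovick (2010), cited below as DSW, added the choices. In their NLMPs, a state $s$ and a label $a$ determine a set $T_a(s)$ of probability measures. They defined traditional, state and event bisimilarity, and characterized the last one by an infinitary logic $\mathcal L$. Their main result (DSW, Theorem 4.10) says that the three relations coincide and are characterized by a finitary sublogic $\mathcal L_f$, provided that every $T_a(s)$ is finite and the state space is analytic. Its proof also uses that there are countably many labels. They separated the three relations by examples with continuum many labels.

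Later work explained the assumptions on labels and states. Already for LMPs, the characterization can fail with uncountably many labels (Fijalkow et al. 2017) or over an irregular space (Sánchez Terraf 2011). On the positive side, Pachl and Sánchez Terraf (2021) extended the construction of semipullbacks of LMPs to universally measurable spaces. Less is known about the assumption on branching. Doberkat and Sánchez Terraf (2017) generalized the theorem to effectivity functions, still under a finiteness condition. Sánchez Terraf (2015) showed that the three bisimilarities agree on image denumerable *non-probabilistic* processes, but that no countable measurable logic characterizes them there. Moroni and Sánchez Terraf (2026) proved that bisimilarity is analytic for uniformly enumerated, finitely supported processes, and left this question open for general NLMPs.

In this paper we determine the branching that the theorem allows. The relevant property of $T_a(s)$ is compactness in the topology of setwise convergence. For image compact NLMPs, $\mathcal L_f$ characterizes event bisimilarity with no further hypothesis (Theorem 4.3). It characterizes all three bisimilarities if the labels are countable and the transition measures are perfect (Theorem 4.4). The second result needs less measurability than the definition of NLMP demands. It therefore also covers controlled processes with compact control sets, and combined transitions.

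We also prove that compactness cannot be weakened. Every non-compact set $K$ yields a counterexample to the finitary characterization whose only infinite transition sets are $K$ and $K$ with one more measure (Theorem 5.3). For the bisimilarities themselves we obtain a complete classification of the classes of transition sets that are closed under adding a transition, passing to a closed subset, and composing with a Markov kernel (Theorem 5.9). Compactness is necessary and sufficient for state and event bisimilarity to agree. The Lindelöf property is necessary and sufficient for traditional and state bisimilarity to agree. Along the way we answer the question of Moroni and Sánchez Terraf in the negative (Theorem 5.7).

Several ingredients have precedents. Compactness is a familiar substitute for finiteness in modal logic (see the saturated models in Blackburn et al. 2001), and Desharnais et al. (2010) use it for discrete probabilistic systems. Sec. 5.3 exploits a phenomenon known from random sets: hitting events may carry little information about countable sets with accumulation points (Kendall 2000; Herriger 2013). Lemma 5.6 is a relative of the perfect set theorem of Burgess and Mauldin (1981), and its averaging step is in the spirit of Rosenthal's (1970) disjointification lemma.

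## 2 Fundamentals and Background

This section fixes notation and states the results that we quote.

### 2.1 Measure theory

For a measurable space $(S,\Sigma)$, let $\Delta(S)$ be its set of probability measures, and put $\Delta^{\bowtie q}(Q)=\{\mu \mid \mu(Q)\bowtie q\}$. For a sub-$\sigma$-algebra $\Lambda\subseteq\Sigma$, let $\Delta(\Lambda)$ be the $\sigma$-algebra on $\Delta(S)$ generated by the maps $\mu\mapsto\mu(Q)$ with $Q\in\Lambda$. Its members are the sets

$$\xi=\{\mu \mid (\mu(Q_n))_{n\in\mathbb N}\in B\},\qquad Q_n\in\Lambda,\quad B\subseteq[0,1]^{\mathbb N}\text{ Borel}.\tag{1}$$

In particular, measures that agree on $\Lambda$ belong to the same members of $\Delta(\Lambda)$.

A *Markov kernel* is a measurable map $\kappa:Y\to\Delta(Y')$. It acts on measures by $\kappa_*\mu=\int\kappa(y)\,\mu(dy)$. A measurable map $f$ is identified with the kernel $y\mapsto\delta_{f(y)}$. A set $K$ of measures is *dominated* if there is a finite measure $\lambda$ with $\mu\ll\lambda$ for all $\mu\in K$.

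A measurable space is *analytic* if it is isomorphic to an analytic subset of $2^{\mathbb N}$ with its relative Borel sets. We use the following facts from (Kechris 1995).

* **(F1)** Analytic sets are universally measurable (21.10). An injective Borel map between standard Borel spaces sends Borel sets to Borel sets (15.2).
* **(F2)** If $X$ is compact metrizable, so is $\Delta(X)$ in the weak topology, and its Borel sets are the measurable sets defined above (17.22, 17.24). The relation $\ll$ is Borel (17.39). If $Y\subseteq X$ is analytic, so is $\{\nu\mid\nu(Y)=1\}$ (29.26).
* **(F3)** Let $P$ be Polish, and let $x\mapsto G_x$ assign closed subsets of $P$ to the points of a standard Borel space. If $\{x\mid G_x\cap O\ne\varnothing\}$ is Borel for every open $O$, there are Borel maps $\gamma_n$ such that $\{\gamma_n(x)\}_n$ is a dense subset of $G_x$ whenever $G_x\neq\varnothing$ (12.13).
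* **(F4)** In the Polish space of trees on $\mathbb N$, the set $\mathrm{WF}$ of trees with no infinite branch is not analytic (27.1).

A measure $\mu$ on $(S,\Sigma)$ is *perfect* if, for every measurable $f$ from $S$ to a standard Borel space and every set $E$ with $f^{-1}(E)\in\Sigma$, there is a Borel $B\subseteq E$ with $\mu(f^{-1}(B))=\mu(f^{-1}(E))$. Every Borel probability measure on a universally measurable subset of a Polish space is perfect (Bogachev 2007, Sec. 7.5). This includes analytic and coanalytic spaces.

### 2.2 NLMPs, bisimulations and the logic

Given a set $L$ of labels and sets $T_a(s)\subseteq\Delta(S)$ for $a\in L$ and $s\in S$, write

$$\Diamond_a\xi=\{s\in S\mid T_a(s)\cap\xi\neq\varnothing\}.$$

The structure $(S,\Sigma,\{T_a\mid a\in L\})$ is a *NLMP* if $T_a(s)\in\Delta(\Sigma)$ and $\Diamond_a\xi\in\Sigma$ for all $a$, $s$ and $\xi\in\Delta(\Sigma)$. We call the sets $T_a(s)$ *transition sets*.

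For a symmetric relation $R$, let $\Sigma(R)$ be the $\sigma$-algebra of measurable $R$-closed sets. We write $\mu\,R\,\mu'$ if the two measures agree on $\Sigma(R)$. For a family $\Lambda$ of sets, $\mathcal R(\Lambda)$ relates the points that no member of $\Lambda$ separates.

**Definition 2.1** (DSW).

1. A symmetric $R$ is a *traditional bisimulation* if, whenever $s\,R\,t$ and $\mu\in T_a(s)$, there is $\mu'\in T_a(t)$ with $\mu\,R\,\mu'$.
2. A symmetric $R$ is a *state bisimulation* if $\Diamond_a\xi$ is $R$-closed for all $a\in L$ and $\xi\in\Delta(\Sigma(R))$.
3. A $\sigma$-algebra $\Lambda\subseteq\Sigma$ is an *event bisimulation* if $\Diamond_a\xi\in\Lambda$ for all $a\in L$ and $\xi\in\Delta(\Lambda)$.

The relations $\sim_t$ and $\sim_s$ are the unions of all traditional and all state bisimulations, respectively. The relation $\sim_e$ is the union of the relations $\mathcal R(\Lambda)$ over all event bisimulations $\Lambda$.

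Intersections of event bisimulations are event bisimulations. So a NLMP has a least one, which we denote by $\mathcal E$, and ${\sim_e}=\mathcal R(\mathcal E)$.

The finitary logic $\mathcal L_f$ has the grammar

$$\varphi\ \equiv\ \top\ \mid\ \varphi_1\wedge\varphi_2\ \mid\ \langle a\rangle[\bowtie_i q_i\,\varphi_i]_{i=1}^n,$$

where $n\geq1$, ${\bowtie_i}\in\{<,>\}$ and $q_i\in\mathbb Q\cap[0,1]$. The first two clauses have their usual meaning, and

$$[\![\langle a\rangle[\bowtie_i q_i\,\varphi_i]_{i=1}^n]\!]=\Diamond_a\bigcap_{i=1}^n\Delta^{\bowtie_i q_i}([\![\varphi_i]\!]).$$

We write $\mathcal R(\mathcal L_f)$ for logical equivalence. About the infinitary logic $\mathcal L$ we need only the following.

**Proposition 2.1** (DSW, Lemma 3.2 and Theorem 4.6). *In a NLMP, a symmetric $R$ is a state bisimulation iff $\Sigma(R)$ is an event bisimulation. Moreover,*

$${\sim_t}\subseteq{\sim_s}\subseteq{\sim_e}=\mathcal R(\mathcal L)\subseteq\mathcal R(\mathcal L_f).$$

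In particular, $\mathcal E\subseteq\Sigma(R)$ for every state bisimulation $R$.

## 3 Topological Conditions on Branching

In this section we introduce the conditions that replace image finiteness and image denumerability, and we settle the easier of our two sufficiency results.

### 3.1 The model

The *setwise topology* on $\Delta(S)$ is the coarsest one that makes $\mu\mapsto\mu(Q)$ continuous for every $Q\in\Sigma$. It is Hausdorff, and it has a base consisting of the *boxes*

$$\bigcap_{i=1}^n\Delta^{\bowtie_i q_i}(Q_i),\qquad Q_i\in\Sigma,\quad q_i\in\mathbb Q\cap[0,1],\quad {\bowtie_i}\in\{<,>\}.$$

By uniform approximation, $\mu\mapsto\int f\,d\mu$ is continuous for every bounded measurable $f$. Hence $\kappa_*$ is continuous for every Markov kernel $\kappa$. Topological terms applied to sets of measures refer to this topology unless we say "weak".

**Definition 3.1.** A structure $(S,\Sigma,\{T_a\mid a\in L\})$ with $T_a(s)\subseteq\Delta(S)$ is a *generalized NLMP* if $\Diamond_aU\in\Sigma$ for every label $a$ and box $U$. It is *image compact* (resp. *image Lindelöf*) if all its transition sets are compact (resp. Lindelöf).

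Every NLMP is a generalized NLMP, and every image finite NLMP is image compact. Traditional bisimulation, state bisimulation and the semantics of $\mathcal L_f$ make sense for generalized NLMPs without change, and each $[\![\varphi]\!]$ is measurable.

**Lemma 3.1.** *In a generalized NLMP every traditional bisimulation is a state bisimulation, and ${\sim_s}\subseteq\mathcal R(\mathcal L_f)$.*

*Proof.* If $\mu\,R\,\mu'$, then by (1) the two measures belong to the same members of $\Delta(\Sigma(R))$. This gives the first claim. If $R$ is a state bisimulation, then $[\![\varphi]\!]\in\Sigma(R)$ by induction on $\varphi$, because a box built from sets in $\Sigma(R)$ belongs to $\Delta(\Sigma(R))$. □

### 3.2 Traditional and state bisimulation

Denumerable sets and compact sets are Lindelöf. The next lemma gives many more examples.

**Lemma 3.2.** *If $\Sigma$ is countably generated, every dominated $K\subseteq\Delta(S)$ is Lindelöf.*

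*Proof.* Let $\lambda$ dominate $K$. Taking densities embeds $K$ in the separable space $L^1(\lambda)$, so $K$ is Lindelöf in the norm topology. The setwise topology is coarser. □

The following theorem extends (DSW, Theorem 3.6), which treats image denumerable NLMPs.

**Theorem 3.3.** *In an image Lindelöf generalized NLMP, a relation is a traditional bisimulation iff it is a state bisimulation.*

*Proof.* One implication is Lemma 3.1. Let $R$ be a state bisimulation, $s\,R\,t$ and $\mu\in T_a(s)$. Suppose that every $\nu\in T_a(t)$ differs from $\mu$ on some $Q\in\Sigma(R)$. Then each such $\nu$ lies in an open set $O_\nu=\Delta^{\bowtie q}(Q)\in\Delta(\Sigma(R))$ that omits $\mu$. Countably many of the $O_\nu$ cover $T_a(t)$. The complement $\xi$ of their union belongs to $\Delta(\Sigma(R))$. We have $s\in\Diamond_a\xi$ and $t\notin\Diamond_a\xi$, a contradiction. □

## 4 The Finitary Logic on Image Compact NLMPs

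Throughout this section we work in an image compact generalized NLMP. We first show that the formulas true at a state determine its transition sets, as far as formulas can describe them.

### 4.1 The space of theories

Fix a countable $L_0\subseteq L$, and let $\mathcal F$ be the countable set of formulas of $\mathcal L_f$ with labels in $L_0$. Define

$$X=\{x\in2^{\mathcal F}\mid x(\top)=1\text{ and }x(\varphi\wedge\varphi')=x(\varphi)\,x(\varphi')\text{ for all }\varphi,\varphi'\}.$$

This is a compact metrizable space. Let $\theta:S\to X$ be the measurable map with $\theta(s)(\varphi)=1$ iff $s\in[\![\varphi]\!]$.

The clopen sets $\widehat\varphi=\{x\mid x(\varphi)=1\}$ satisfy $\theta^{-1}(\widehat\varphi)=[\![\varphi]\!]$. They include $X$, are closed under finite intersections, and separate points. By the Stone–Weierstrass theorem, their indicators span a dense subspace of $C(X)$. Consequently, for each fixed $a\in L_0$, the sets

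$$O_\varphi=\bigcap_{i=1}^n\Delta^{\bowtie_i q_i}(\widehat{\varphi_i}),\qquad\text{where }\varphi=\langle a\rangle[\bowtie_i q_i\,\varphi_i]_{i=1}^n\in\mathcal F,$$

form a base of the weak topology of $\Delta(X)$. Taking the union over these formulas, put

$$G^a=(X\times\Delta(X))\setminus\bigcup_\varphi\big((X\setminus\widehat\varphi)\times O_\varphi\big).$$

This set is closed when $\Delta(X)$ has the weak topology. We write $G^a_x$ for its section at $x$.

**Lemma 4.1.** *For all $s\in S$ and $a\in L_0$ we have $G^a_{\theta(s)}=\theta_*[T_a(s)]$, and this set is setwise compact.*

*Proof.* The set $K=\theta_*[T_a(s)]$ is a continuous image of a compact set, so it is setwise compact. The weak topology is coarser and Hausdorff, so $K$ is weakly closed. By the semantics of the modality, $\theta(s)\in\widehat\varphi$ iff $K$ meets $O_\varphi$. Hence $\nu\in G^a_{\theta(s)}$ iff every basic weak neighborhood of $\nu$ meets $K$, that is, iff $\nu\in K$. □

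### 4.2 Completeness for event bisimilarity

The sets $[\![\varphi]\!]$ need not obviously generate an event bisimulation, because applying $\Diamond_a$ to an arbitrary measurable set of measures involves a projection. We therefore pass to universally measurable subsets of $X$. These are not preserved by projections in general, and the next lemma uses compactness to get around this. As usual, measures are evaluated on universally measurable sets through their completions.

**Lemma 4.2.** *Let $X$ be compact metrizable, and let $G\subseteq X\times\Delta(X)$ be closed for the weak topology on $\Delta(X)$. Let $E_n\subseteq X$ ($n\in\mathbb N$) be universally measurable, and let $B\subseteq[0,1]^{\mathbb N}$ be Borel. There is a universally measurable $E\subseteq X$ such that, whenever $G_x$ is setwise compact,*

$$x\in E\iff\exists\nu\in G_x:\ (\nu(E_n))_n\in B.$$

*Proof.* For weakly open $O$, the set $\{x\mid G_x\cap O\ne\varnothing\}$ is the projection of a $\sigma$-compact set, so it is Borel. Take Borel maps $\gamma_n$ as in (F3). Define a Markov kernel by $\lambda_x=\sum_{n\geq0}2^{-n-1}\gamma_n(x)$ if $G_x\neq\varnothing$, and $\lambda_x=\delta_x$ otherwise.

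Suppose that $G_x$ is setwise compact and nonempty. Then the weak and setwise topologies coincide on $G_x$, so the $\gamma_n(x)$ are setwise dense in it. If $\lambda_x(N)=0$, the continuous function $\nu\mapsto\nu(N)$ vanishes at every $\gamma_n(x)$, and hence on $G_x$. Thus $\lambda_x$ dominates $G_x$. The stated equivalence therefore holds for

$$E=\{x\mid\exists\nu\in G_x:\ \nu\ll\lambda_x\text{ and }(\nu(E_n))_n\in B\}.$$

It remains to show that $E$ is $m$-measurable for each $m\in\Delta(X)$. Put $\bar\lambda=\int\lambda_x\,m(dx)$. Choose Borel sets $E_n'$ and a Borel $\bar\lambda$-null set $N$ with $E_n\triangle E_n'\subseteq N$ for all $n$. Define $E'$ like $E$, with $E_n'$ in place of $E_n$. By (F2), $E'$ is the projection of a Borel set, so it is $m$-measurable by (F1).

If $\lambda_x(N)=0$ and $\nu\ll\lambda_x$, then $\nu(E_n)=\nu(E_n')$ for all $n$. Hence $E\triangle E'\subseteq\{x\mid\lambda_x(N)>0\}$, and the latter is a Borel $m$-null set. □

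**Theorem 4.3.** *In every image compact NLMP, with any set of labels and over any measurable space,*

$${\sim_e}=\mathcal R(\mathcal L_f).$$

*Proof.* For countable $L_0\subseteq L$, write $X_{L_0}$ and $\theta_{L_0}$ for the objects of Sec. 4.1. Let $\Lambda$ consist of those $Q\in\Sigma$ that have the form $\theta_{L_0}^{-1}(E)$ for some countable $L_0$ and some universally measurable $E\subseteq X_{L_0}$.

If $L_0\subseteq L_1$, then $\theta_{L_0}$ is the composition of $\theta_{L_1}$ with the continuous restriction map $X_{L_1}\to X_{L_0}$. Continuous preimages of universally measurable sets are universally measurable, so $L_0$ can always be enlarged. It follows that $\Lambda$ is a $\sigma$-algebra.

We check that $\Lambda$ is an event bisimulation. Let $a\in L$, and write $\xi\in\Delta(\Lambda)$ as in (1). Choose one countable $L_0\ni a$ such that, with $\theta=\theta_{L_0}$, every $Q_n$ equals $\theta^{-1}(E_n)$ for a universally measurable $E_n$. For any $\mu\in\Delta(S)$, the set $E_n$ lies between two Borel sets of equal $\theta_*\mu$-measure. Taking preimages gives $\mu(Q_n)=(\theta_*\mu)(E_n)$. By Lemma 4.1,

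$$s\in\Diamond_a\xi\iff\exists\nu\in G^a_{\theta(s)}:\ (\nu(E_n))_n\in B,$$

and $G^a_{\theta(s)}$ is setwise compact. Lemma 4.2 then gives a universally measurable $E$ with $\Diamond_a\xi=\theta^{-1}(E)$. Also $\Diamond_a\xi\in\Sigma$, by the definition of NLMP. So $\Diamond_a\xi\in\Lambda$.

No member of $\Lambda$ separates logically equivalent states. Hence $\mathcal R(\mathcal L_f)\subseteq\mathcal R(\Lambda)\subseteq{\sim_e}$. The reverse inclusion is in Proposition 2.1. □

### 4.3 Completeness for all bisimilarities

We can now state the extension of (DSW, Theorem 4.10).

**Theorem 4.4.** *Consider an image compact generalized NLMP with countably many labels whose transition measures are perfect. (The last condition is automatic over an analytic space.) Then*

$${\sim_t}={\sim_s}=\mathcal R(\mathcal L_f).$$

*If the process is a NLMP, these relations also equal $\sim_e$.*

*Proof.* Take $L_0=L$ and $R=\mathcal R(\mathcal L_f)$, so that $s\,R\,t$ iff $\theta(s)=\theta(t)$. By Lemma 3.1 and Proposition 2.1, it suffices to show that $R$ is a traditional bisimulation.

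Let $s\,R\,t$ and $\mu\in T_a(s)$. By Lemma 4.1 there is $\mu'\in T_a(t)$ with $\theta_*\mu=\theta_*\mu'$. Any $Q\in\Sigma(R)$ satisfies $Q=\theta^{-1}(\theta[Q])$. Since $\mu$ is perfect, there is a Borel $B\subseteq\theta[Q]$ with

$$\mu(Q)=\mu(\theta^{-1}(B))=\mu'(\theta^{-1}(B))\leq\mu'(Q).$$

The same argument applies to $S\setminus Q$. Hence $\mu(Q)=\mu'(Q)$, and $\mu\,R\,\mu'$. □

The next two examples have uncountable branching. In both, $S$ is analytic and $L$ is countable.

**Example 4.1** (Controlled processes). For each label $a$, take a set $S_a\in\Sigma$, a compact metric space $U_a$ of controls, and measures $\kappa_a(s,u)\in\Delta(S)$. Assume that $\kappa_a(s,u)(Q)$ is measurable in $s$ and continuous in $u$ for each $Q\in\Sigma$. Put $T_a(s)=\{\kappa_a(s,u)\mid u\in U_a\}$ for $s\in S_a$, and $T_a(s)=\varnothing$ otherwise.

These sets are compact. Whether one of them meets a box can be tested on a countable dense set of controls, so this is a generalized NLMP and Theorem 4.4 applies. An instance is the dynamics $s'=F_a(s,u)+w$ on $\mathbb R^d$, where $F_a$ is measurable in $s$ and continuous in $u$, and the noise $w$ has a density.

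**Example 4.2** (Combined transitions). In an image finite NLMP, replace each $T_a(s)$ by its convex hull, as Segala and Lynch (1995) do for discrete systems. The hull is compact.

Write a box as $v^{-1}(W)$, where $v(\mu)=(\mu(Q_i))_{i\le n}$ and $W\subseteq\mathbb R^n$ is open. The hull meets this box iff there are rational convex weights $p_1,\dots,p_k$ and rational open rectangles $W_1,\dots,W_k$ such that $\sum_jp_jW_j\subseteq W$ and $T_a(s)$ meets every $v^{-1}(W_j)$. This condition is measurable in $s$. By Theorem 4.4, $\mathcal L_f$ interpreted over combined transitions characterizes the corresponding bisimilarity.

## 5 Counterexamples and Optimality

We now show that the hypotheses on branching in Theorems 3.3, 4.3 and 4.4 are the weakest possible. All processes constructed here have one label, which we omit from the notation.

### 5.1 Two auxiliary constructions

The first construction makes the points of $2^{\mathbb N}$ distinguishable by their behavior. Fix $0<\varepsilon\leq1$. In a state space containing $2^{\mathbb N}$ and a further state $\mathbf 0$, put

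$$\hat\delta_s=\varepsilon\delta_s+(1-\varepsilon)\delta_{\mathbf 0}.$$

For $x\in2^{\mathbb N}$ let $x^+$ be its shift, $x^+(n)=x(n+1)$. Define

$$T(\mathbf 0)=\varnothing,\qquad T(x)=\begin{cases}\{\hat\delta_{x^+}\}&\text{if }x(0)=0,\\ \{\hat\delta_{x^+},\delta_{\mathbf 0}\}&\text{if }x(0)=1.\end{cases}\tag{2}$$

**Lemma 5.1.** *In a NLMP satisfying (2), there are sets $C_n\in\mathcal E$ of the form $\Diamond\xi$ with $C_n\cap2^{\mathbb N}=\{x\mid x(n)=1\}$. For each $x\in2^{\mathbb N}$ there is $C_x\in\mathcal E$ with $C_x\cap(2^{\mathbb N}\cup\{\mathbf 0\})=\{x\}$.*

*Proof.* The set $Z=S\setminus\Diamond\Delta(S)$ belongs to $\mathcal E$, contains $\mathbf 0$, and misses $2^{\mathbb N}$. Put $C_0=\Diamond\Delta^{\geq1}(Z)$ and $C_{n+1}=\Diamond\Delta^{>0}(C_n)$. Then $x\in C_0$ iff $x(0)=1$. Since $\mathbf 0\notin C_n$, we have $x\in C_{n+1}$ iff $x^+\in C_n$.

For $C_x$, intersect $S\setminus Z$ with the sets $C_n$ for $x(n)=1$ and the sets $S\setminus C_n$ for $x(n)=0$. □

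The second construction extracts a missing limit from a non-compact set.

**Lemma 5.2.** *Let $Y$ be analytic and $K\subseteq\Delta(Y)$ non-compact. There are $\mu_n\in K$ such that $\{\mu_n\mid n\in\mathbb N\}$ is closed in $K$ and the following holds. If $\mathcal U$ is a free ultrafilter on $\mathbb N$ and*

$$\ell(f)=\lim_{n\to\mathcal U}\int f\,d\mu_n\qquad(f\text{ bounded and measurable}),$$

*then no $\mu\in K$ satisfies $\mu(Q)=\ell(1_Q)$ for all measurable $Q$.*

*Proof.* Let $\mathcal A$ be a countable algebra generating the measurable sets of $Y$. The map $e(\mu)=(\mu(A))_{A\in\mathcal A}$ is a continuous injection into the metrizable space $[0,1]^{\mathcal A}$.

Suppose that every sequence in $K$ has a cluster point in $K$. Then $e$ sends each closed subset of $K$ to a countably compact, hence compact, set. So $e$ is a homeomorphism of $K$ onto a compact set, a contradiction.

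Thus some sequence $(\mu_n)$ in $K$ has no cluster point in $K$. Its range is closed in $K$. A measure $\mu\in K$ agreeing with $\ell$ would be its limit along $\mathcal U$, and hence a cluster point. □

### 5.2 Event Bisimilarity $\neq$ Logical Equivalence

The next theorem shows that no non-compact set can be added to the scope of Theorems 4.3 and 4.4.

**Theorem 5.3.** *Let $Y$ be analytic and $K\subseteq\Delta(Y)$ measurable and non-compact. There is a NLMP over an analytic space containing $Y$, with states $s$ and $t$, such that:*

1. *$T(s)=K$, $T(t)=K\cup\{\nu\}$ for a single measure $\nu$, and every other state has at most two transitions;*
2. *$s$ and $t$ satisfy the same formulas of $\mathcal L_f$, but $s\not\sim_e t$.*

*Proof.* Take $\mu_n$ and $\ell$ from Lemma 5.2. At most one $\mu\in K$ agrees with $\ell$ on a given countable generating algebra. If there is one, add to the algebra a set on which it differs from $\ell$. In this way we obtain measurable sets $A_0,A_1,\dots$ such that

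$$\text{no }\mu\in K\text{ satisfies }\mu(A_n)=\ell(1_{A_n})\text{ for all }n.\tag{3}$$

Define $j:Y\to2^{\mathbb N}$ by $j(y)(n)=1_{A_n}(y)$. The function $E\mapsto\ell(1_{j^{-1}(E)})$ is a finitely additive probability on the clopen subsets of $2^{\mathbb N}$. By compactness of $2^{\mathbb N}$, it extends to a Borel probability measure $\nu$.

Let $S=Y\sqcup2^{\mathbb N}\sqcup\{\mathbf 0,s,t\}$. Use (2) with $\varepsilon=1$, put $T(y)=T(j(y))$ for $y\in Y$, and define $T(s)$ and $T(t)$ as in the statement. All transition sets are measurable. On $Y\sqcup2^{\mathbb N}$ they are enumerated by two measurable maps, so this is a NLMP.

By induction on $\varphi$, the set $E_\varphi=[\![\varphi]\!]\cap2^{\mathbb N}$ is clopen. Indeed, the truth of a modal formula at $x$ depends only on $x(0)$ and on the truth of its immediate subformulas at $x^+$. Since $y$ and $j(y)$ have the same transitions, $[\![\varphi]\!]\cap Y=j^{-1}(E_\varphi)$. Therefore

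$$\nu([\![\varphi]\!])=\lim_{n\to\mathcal U}\mu_n([\![\varphi]\!])\qquad\text{for all }\varphi\in\mathcal L_f.$$

So any box that is built from sets $[\![\varphi]\!]$ and contains $\nu$ also contains some $\mu_n\in K$. Hence $s$ and $t$ satisfy the same formulas.

The sets $C_n$ of Lemma 5.1 satisfy $C_n\cap Y=A_n$ and $\nu(C_n)=\ell(1_{A_n})$. The set

$$\xi=\{\mu\mid\mu(C_n)=\ell(1_{A_n})\text{ for all }n\}\in\Delta(\mathcal E)$$

thus contains $\nu$, and it misses $K$ by (3). So $\Diamond\xi\in\mathcal E$ separates $t$ from $s$. □

### 5.3 State Bisimilarity $\neq$ Event Bisimilarity

The infinitary logic detects the missing limit in Theorem 5.3. We now show that it cannot do so when the position of the limit is random. First we reduce to sets of real numbers.

**Lemma 5.4.** *Let $Y$ be analytic and $K\subseteq\Delta(Y)$ non-compact. There are a countable set $C$, closed in $K$, and a measurable $f:Y\to[0,1]$ such that $P=\{\int f\,d\mu\mid\mu\in C\}$ is not closed in $[0,1]$.*

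*Proof.* Take $C=\{\mu_n\mid n\in\mathbb N\}$ and $\ell$ from Lemma 5.2. Each map $f\mapsto\ell(f)-\int f\,d\mu_n$ is a nonzero continuous functional on the Banach space of bounded measurable functions. By Baire's theorem, some $f$ lies outside all their kernels. The functionals vanish on constants, so we may rescale $f$ to take values in $[0,1]$. Then $\ell(f)\in\overline P\setminus P$. □

Fix any countable $P\subseteq[0,1]$ and $p\in\overline P\setminus P$. Put $D=\{(r-p)/3\mid r\in P\}$ and $I=[\frac13,\frac23]$. Then $0\in\overline D\setminus D$ and $I+D\subseteq[0,1]$. Let

$$S=\{\mathbf 0,\mathbf 1,u_0,u_1\}\sqcup(I\times\{0,1\}),\qquad\beta_r=r\delta_{\mathbf 1}+(1-r)\delta_{\mathbf 0},$$

and let $\lambda_i$ be normalized Lebesgue measure on $I\times\{i\}$. The process $\mathbf S_P$ is given by

$$\begin{aligned}
T(\mathbf 0)&=\varnothing, & T(x,0)&=\{\beta_{x+d}\mid d\in D\},\\
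T(\mathbf 1)&=\{\delta_{\mathbf 1}\}, & T(x,1)&=T(x,0)\cup\{\beta_x\},\\
T(u_i)&=\{\lambda_i\}.
\end{aligned}$$

**Theorem 5.5.** *$\mathbf S_P$ is a NLMP over a standard Borel space in which $u_0\sim_e u_1$ and $u_0\not\sim_s u_1$.*

*Proof.* For $Q\subseteq S$ write $Q^i=\{x\in I\mid(x,i)\in Q\}$. Given $\xi\in\Delta(\Sigma)$, the set $B=\{r\in[0,1]\mid\beta_r\in\xi\}$ is Borel, and

$$(\Diamond\xi)^0=I\cap\bigcup_{d\in D}(B-d),\qquad(\Diamond\xi)^1=(\Diamond\xi)^0\cup(I\cap B).$$

So $\mathbf S_P$ is a NLMP. Moreover, $(\Diamond\xi)^1\setminus(\Diamond\xi)^0\subseteq B\setminus(B-d)$ for every $d\in D$. By continuity of translation in $L^1(\mathbb R)$, the Lebesgue measure of $B\setminus(B-d)$ tends to $0$ as $d\to0$. Since $0\in\overline D$, the sets $(\Diamond\xi)^0$ and $(\Diamond\xi)^1$ differ by a null set.

Let $\Lambda$ be the $\sigma$-algebra of all $Q\in\Sigma$ such that $Q^0\triangle Q^1$ is null and $Q$ does not separate $u_0$ from $u_1$. The measures $\lambda_0$ and $\lambda_1$ agree on $\Lambda$. Thus $\Diamond\xi$ does not separate $u_0$ from $u_1$ when $\xi\in\Delta(\Lambda)$. Together with the previous paragraph, this shows that $\Lambda$ is an event bisimulation. Hence $u_0\sim_eu_1$.

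For the second claim, note that $\{\mathbf 0\}=S\setminus\Diamond\Delta(S)\in\mathcal E$. Hence event bisimilar states $s$ have the same set

$$V(s)=\{r\in[0,1]\mid\text{some }\mu\in T(s)\text{ has }\mu(\{\mathbf 0\})=1-r\}.$$

We have $V(x,0)=x+D$ and $V(x,1)=x+(D\cup\{0\})$. These sets are infinite, whereas $V$ has at most one element at the four remaining states. If $V(x,0)=V(x',1)$, comparing suprema gives $x=x'$, and then $0\in D$, which is false.

So $I\times\{1\}$ is $\sim_e$-closed, and therefore belongs to $\Sigma(R)$ for every state bisimulation $R$. Since $\Delta^{\geq1}(I\times\{1\})$ contains $\lambda_1$ and not $\lambda_0$, no such $R$ relates $u_0$ and $u_1$. □

For $P=\{2^{-n}\mid n\in\mathbb N\}$, each infinite transition set of $\mathbf S_P$ is just a norm convergent sequence of two-point distributions, with or without its limit.

### 5.4 Traditional Bisimilarity $\neq$ State Bisimilarity

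We first show that every measurable non-dominated set conceals a copy of the Dirac measures on $2^{\mathbb N}$, up to a fixed loss of mass.

**Lemma 5.6.** *Let $Y$ be analytic and $K\subseteq\Delta(Y)$ measurable and not dominated. There are $0<\varepsilon<1$, a closed measurable $C\subseteq K$, and a Markov kernel $\kappa:Y\to\Delta(2^{\mathbb N}\sqcup\{*\})$ such that*

$$\kappa_*[C]=\{\varepsilon\delta_x+(1-\varepsilon)\delta_*\mid x\in2^{\mathbb N}\}.$$

*Proof.* Assume $Y\subseteq2^{\mathbb N}$, and let $\mathcal A$ be the algebra of traces of clopen sets on $Y$. Identify $\Delta(Y)$ with $\{\nu\in\Delta(2^{\mathbb N})\mid\nu(Y)=1\}$. By (F2), $K$ is analytic. So there are a Polish space $\Omega$ and a weakly continuous surjection $z\mapsto\mu_z$ from $\Omega$ onto $K$. In particular, $z\mapsto\mu_z(A)$ is continuous for $A\in\mathcal A$.

*Step 1: localization.* Call $W\subseteq\Omega$ *$\varepsilon$-small* if there is a finite measure $\lambda$ on $Y$ such that $\mu_z(N)\leq\varepsilon$ for all $z\in W$ and all $\lambda$-null $N$. Taking weighted sums of the witnesses shows that countable unions of $\varepsilon$-small sets are $\varepsilon$-small. It also shows that $K$ would be dominated if $\Omega$ were $1/k$-small for every $k$.

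Fix $0<\varepsilon<1$ such that $\Omega$ is not $\varepsilon$-small. The union of all $\varepsilon$-small open sets is $\varepsilon$-small, by second countability. Replace $\Omega$ by the complement of this union. It is a nonempty Polish space in which no nonempty open set is $\varepsilon$-small.

*Step 2: splitting.* We claim the following. Given nonempty open $V_1,\dots,V_m\subseteq\Omega$ and $\eta>0$, there are nonempty open $U_i\subseteq V_i$ and pairwise disjoint $A_i\in\mathcal A$ such that

$$\mu_z(A_i)>\varepsilon\quad\text{and}\quad\mu_z\Big(\bigcup_{j\ne i}A_j\Big)<\eta\qquad\text{for all }z\in U_i.\tag{4}$$

Take an integer $M>m^2/\eta$, and order the pairs $(i,k)$ with $1\le i\leq m$ and $1\le k\leq M$ in any way. As $V_i$ is not $\varepsilon$-small, we can successively choose $z_{ik}\in V_i$ and measurable sets $N_{ik}$ such that $\mu_{z_{ik}}(N_{ik})>\varepsilon$ and $N_{ik}$ is null for all previously chosen measures.

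Removing from each $N_{ik}$ all the later sets makes the sets disjoint and preserves these inequalities. Approximating them with respect to $\sum_{i,k}\mu_{z_{ik}}$, we obtain pairwise disjoint $A_{ik}\in\mathcal A$ with $\mu_{z_{ik}}(A_{ik})>\varepsilon$.

Now pick $k(1),\dots,k(m)$ independently and uniformly in $\{1,\dots,M\}$. For $i\neq j$, the expectation of $\mu_{z_{i,k(i)}}(A_{j,k(j)})$ is at most $1/M$, since $A_{j1},\dots,A_{jM}$ are disjoint. So for some choice, the sum of these numbers over all $i\neq j$ is less than $\eta$. With $A_i=A_{i,k(i)}$, the inequalities (4) hold at $z_{i,k(i)}$. By continuity they hold on an open neighborhood $U_i\subseteq V_i$ of that point.

*Step 3: a Cantor scheme.* Fix a complete metric on $\Omega$, and put $U_\varnothing=\Omega$. Applying Step 2 level by level, choose nonempty open sets $U_w$ and sets $A_w\in\mathcal A$, for binary words $w$ of length $n\geq1$, such that:

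* $\overline{U_w}\subseteq U_{w|n-1}$, and $U_w$ has diameter at most $2^{-n}$;
* the sets $A_w$ with $|w|=n$ are pairwise disjoint;
* for $z\in U_w$, we have $\mu_z(A_w)>\varepsilon$ and $\mu_z\big(\bigcup_{|w'|=n,\,w'\neq w}A_{w'}\big)<2^{-n}$.

For $x\in2^{\mathbb N}$, let $z(x)$ be the unique point of $\bigcap_nU_{x|n}$, and put $\nu_x=\mu_{z(x)}$. The map $x\mapsto\nu_x$ is weakly continuous. So $C=\{\nu_x\mid x\in2^{\mathbb N}\}\subseteq K$ is weakly compact, and hence measurable and setwise closed.

*Step 4: the kernel.* For $y\in Y$, let $H(y)=\{w\mid y\in A_w\}$. If $H(y)$ is infinite and all but finitely many of its words are prefixes of some $x\in2^{\mathbb N}$, then this $x$ is unique, and we put $h(y)=x$. Otherwise put $h(y)=*$.

The map $h$ is measurable. Indeed, $h(y)\neq*$ iff $H(y)$ is infinite and its sufficiently long words form a chain. In that case $h(y)(k)=1$ iff infinitely many words of $H(y)$ have digit $1$ at position $k$.

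By the Borel–Cantelli lemma, for $\nu_x$-almost every $y$ all but finitely many words of $H(y)$ are prefixes of $x$. For such $y$ we have $h(y)\in\{x,*\}$, and $h(y)=x$ if $y\in\limsup_nA_{x|n}$. The latter set has $\nu_x$-measure at least $\varepsilon$. Hence

$$h_*\nu_x=c(x)\delta_x+(1-c(x))\delta_*,$$

where $c(x)=\nu_x(h^{-1}(2^{\mathbb N}))\geq\varepsilon$ is a Borel function of $x$. Put $\kappa(y)=\delta_*$ if $h(y)=*$, and otherwise

$$\kappa(y)=\frac{\varepsilon}{c(h(y))}\,\delta_{h(y)}+\Big(1-\frac{\varepsilon}{c(h(y))}\Big)\delta_*.$$

Then $\kappa_*\nu_x=\varepsilon\delta_x+(1-\varepsilon)\delta_*$. □

We now build a counterexample from measures of this kind. Let $\mathrm{Tr}$ be the space of trees on $\mathbb N$, and let $[\tau]\subseteq\mathbb N^{\mathbb N}$ be the set of infinite branches of $\tau$. Let $\mathrm{PTr}$ be the Borel set of nonempty pruned trees, that is, nonempty trees without leaves. Fix a Borel isomorphism $g:2^{\mathbb N}\to\mathbb N^{\mathbb N}$.

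For $0<\varepsilon\leq1$, the process $\mathbf N_\varepsilon$ has the state space $S=\{\mathbf 0,v_0,v_1\}\sqcup2^{\mathbb N}\sqcup\mathrm{Tr}$. Its transitions are given by (2) and by

$$\begin{aligned}
T(\tau)&=\{\hat\delta_x\mid x\in2^{\mathbb N},\ g(x)\notin[\tau]\}\qquad(\tau\in\mathrm{Tr}),\\
T(v_0)&=\{\hat\delta_\tau\mid\tau\in\mathrm{PTr}\},\\
T(v_1)&=\{\hat\delta_\tau\mid\tau\in\mathrm{Tr}\}.
\end{aligned}$$

For $\varepsilon=1$ the process is non-probabilistic.

**Theorem 5.7.** *$\mathbf N_\varepsilon$ is a NLMP over a standard Borel space in which $v_0\sim_sv_1$ and $v_0\not\sim_tv_1$. None of $\sim_t$, $\sim_s$, $\sim_e$ is an analytic subset of $S\times S$.*

*Proof.* The map $s\mapsto\hat\delta_s$ is injective and Borel, so the transition sets are measurable by (F1). Let $\xi\in\Delta(\Sigma)$. A tree $\tau$ lies outside $\Diamond\xi$ iff $g(x)\in[\tau]$ for every $x\in2^{\mathbb N}$ with $\hat\delta_x\in\xi$. This is an intersection of closed conditions on $\tau$. Measurability of $\Diamond\xi$ on the rest of $S$ is immediate. So $\mathbf N_\varepsilon$ is a NLMP.

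Let $R$ be the equivalence relation that identifies $v_0$ with $v_1$, identifies trees having the same infinite branches, and identifies nothing else. Related trees have the same transitions. For $\xi\in\Delta(\Sigma(R))$, the set $Q=\{\tau\in\mathrm{Tr}\mid\hat\delta_\tau\in\xi\}$ is Borel. It is also $R$-closed, because $\hat\delta_\tau$ and $\hat\delta_{\tau'}$ agree on $\Sigma(R)$ when $\tau\,R\,\tau'$.

Every tree with an infinite branch is related to a member of $\mathrm{PTr}$. So if $Q$ were nonempty and disjoint from $\mathrm{PTr}$, it would equal $\mathrm{WF}$, contradicting (F4). Hence $v_0\in\Diamond\xi$ iff $v_1\in\Diamond\xi$. Thus $R$ is a state bisimulation, and $v_0\sim_sv_1$.

For $x\in2^{\mathbb N}$ put $W_x=\Diamond\Delta^{>0}(C_x)\in\mathcal E$, with $C_x$ from Lemma 5.1. Then $\mathbf 0\notin W_x$, and a tree $\tau$ belongs to $W_x$ iff $g(x)\notin[\tau]$.

Fix $\tau_0\in\mathrm{WF}$, and suppose that a traditional bisimulation $R'$ relates $v_1$ to $v_0$. Then $\hat\delta_{\tau_0}$ agrees on $\Sigma(R')\supseteq\mathcal E$ with $\hat\delta_\tau$ for some $\tau\in\mathrm{PTr}$. But if $g(x)\in[\tau]$, then $\hat\delta_{\tau_0}(W_x)=\varepsilon$ and $\hat\delta_\tau(W_x)=0$. This contradiction shows that $v_0\not\sim_tv_1$.

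Finally, trees with the same infinite branches are traditionally bisimilar, and any other two trees are separated by some $W_x\in\mathcal E$. So for each of the three bisimilarities, the trees equivalent to $\tau_0$ form the set $\mathrm{WF}$. Sections of analytic relations are analytic, so (F4) gives the last claim. □

### 5.5 The classification

A condition on branching should survive the basic ways of transforming a set of transitions. These include adding a transition, imposing closed constraints such as $\mu(Q)\geq q$, and following each transition by a probabilistic step.

**Definition 5.1.** A *branching type* $\mathcal K$ assigns to each analytic space $Y$ a family $\mathcal K(Y)$ of measurable subsets of $\Delta(Y)$, subject to the following conditions.

* **(B1)** $\varnothing\in\mathcal K(Y)$, and $K\cup\{\nu\}\in\mathcal K(Y)$ whenever $K\in\mathcal K(Y)$ and $\nu\in\Delta(Y)$.
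* **(B2)** Every measurable relatively closed subset of a member of $\mathcal K(Y)$ is in $\mathcal K(Y)$.
* **(B3)** If $K\in\mathcal K(Y)$, $\kappa:Y\to\Delta(Y')$ is a Markov kernel with $Y'$ analytic, and $\kappa_*[K]$ is measurable, then $\kappa_*[K]\in\mathcal K(Y')$.

A *$\mathcal K$-NLMP* is a NLMP with countably many labels over an analytic space $S$ whose transition sets belong to $\mathcal K(S)$.

The measurable sets that are finite form a branching type. So do those that are denumerable, compact, $\sigma$-compact, or Lindelöf. The next proposition explains why some closure conditions are needed when comparing the bisimilarities.

**Proposition 5.8.** *If a NLMP with countably many labels over an analytic space has only countably many different transition sets, then ${\sim_t}={\sim_s}={\sim_e}$.*

*Proof.* By minimality, $\mathcal E$ is generated by the sets $\Diamond_a\xi$ with $\xi\in\Delta(\mathcal E)$. For each $a$, these sets are unions of cells of a fixed countable partition. So $\mathcal E$ is countably generated.

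In an analytic space, a countably generated $\Lambda\subseteq\Sigma$ satisfies $\Sigma(\mathcal R(\Lambda))=\Lambda$ (DSW, Theorem 4.7). Thus $\Sigma(\sim_e)=\mathcal E$, and $\sim_e$ is a state bisimulation by Proposition 2.1. A state bisimulation $R$ with $\Sigma(R)$ countably generated is traditional (DSW, Theorem 3.7). □

**Theorem 5.9.** *Let $\mathcal K$ be a branching type.*

1. *The following are equivalent:*
   * *(a) every member of $\mathcal K$ is compact;*
   * *(b) ${\sim_t}={\sim_s}={\sim_e}=\mathcal R(\mathcal L_f)$ in every $\mathcal K$-NLMP;*
   * *(c) ${\sim_s}={\sim_e}$ in every $\mathcal K$-NLMP;*
   * *(d) ${\sim_e}=\mathcal R(\mathcal L_f)$ in every $\mathcal K$-NLMP.*
2. *The following are equivalent:*
   * *(a) every member of $\mathcal K$ is dominated;*
   * *(b) every member of $\mathcal K$ is Lindelöf;*
   * *(c) ${\sim_t}={\sim_s}$ in every $\mathcal K$-NLMP.*

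*Proof.* By (B1), all finite sets belong to $\mathcal K$.

*Part 1.* Theorem 4.4 gives (a)⇒(b), and (b) implies (c) and (d). Suppose that $K\in\mathcal K(Y)$ is not compact. The process of Theorem 5.3 is a $\mathcal K$-NLMP, by (B3) applied to the inclusion of $Y$ in $S$ and by (B1). So (d) fails.

Next take $C$, $f$ and $P$ from Lemma 5.4, and $p\in\overline P\setminus P$. By (B2), $C\in\mathcal K(Y)$. For $x\in I$, the kernel $y\mapsto\beta_{x+(f(y)-p)/3}$ maps $C$ onto the countable set $T(x,0)$ of $\mathbf S_P$. By (B3) and (B1), $\mathbf S_P$ is a $\mathcal K$-NLMP. So (c) fails, by Theorem 5.5.

*Part 2.* Lemma 3.2 and Theorem 3.3 give (a)⇒(b)⇒(c). Suppose that some member of $\mathcal K$ is not dominated. By Lemma 5.6, (B2) and (B3), there is $\varepsilon>0$ such that $\mathcal K$ contains the set

$$K_\varepsilon=\{\varepsilon\delta_x+(1-\varepsilon)\delta_*\mid x\in2^{\mathbb N}\},$$

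which is measurable by (F1).

Every nonempty transition set of $\mathbf N_\varepsilon$ has the form $\{\hat\delta_s\mid s\in N\}$ for a nonempty Borel $N\subseteq S$. Choose a Borel surjection $2^{\mathbb N}\to N$, and extend it by $*\mapsto\mathbf 0$. It maps $K_\varepsilon$ onto that transition set. By (B3), $\mathbf N_\varepsilon$ is a $\mathcal K$-NLMP. So (c) fails, by Theorem 5.7. □

## 6 Concluding remarks

Theorem 5.9 leaves exactly three possibilities for a branching type and the chain

$${\sim_t}\subseteq{\sim_s}\subseteq{\sim_e}\subseteq\mathcal R(\mathcal L_f).$$

If all its members are compact, the chain always collapses. If all are Lindelöf but some are not compact, the first inclusion is always an equality and each of the other two can be strict. In the remaining case each of the three inclusions can be strict. Thus the compact sets form the largest branching type for which the theorem of D'Argenio, Sánchez Terraf and Wolovick holds. Cardinality is not the relevant parameter: a continuum of controls is harmless in Example 4.1, while convergent sequences without their limits already defeat the infinitary logic.

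Theorems 3.3 and 4.3 assume nothing about labels or states. Theorem 4.4 assumes countably many labels and perfect measures. The known counterexamples for LMPs show that neither assumption can simply be deleted, although we do not claim that perfectness is the weakest possible regularity condition.

Our necessity results concern conditions on branching, and not individual processes. A particular NLMP with non-compact transition sets may still have coinciding bisimilarities, as Proposition 5.8 and the image denumerable non-probabilistic processes show. Any general criterion for such processes has to take into account how the transition sets vary with the state.

## References

Blackburn, P., de Rijke, M. and Venema, Y. (2001). *Modal Logic*. Cambridge University Press.

Bogachev, V. I. (2007). *Measure Theory*, Vol. II. Springer.

Burgess, J. P. and Mauldin, R. D. (1981). Conditional distributions and orthogonal measures. *Annals of Probability* 9, 902–906.

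Danos, V., Desharnais, J., Laviolette, F. and Panangaden, P. (2006). Bisimulation and cocongruence for probabilistic systems. *Information and Computation* 204, 503–523.

D'Argenio, P. R., Sánchez Terraf, P. and Wolovick, N. (2010). Bisimulations for nondeterministic labeled Markov processes. arXiv:1011.3362, whose numbering we follow. Journal version in *Mathematical Structures in Computer Science* 22 (2012).

Desharnais, J., Edalat, A. and Panangaden, P. (2002). Bisimulation for labelled Markov processes. *Information and Computation* 179, 163–193.

Desharnais, J., Gupta, V., Jagadeesan, R. and Panangaden, P. (2010). Weak bisimulation is sound and complete for pCTL\*. *Information and Computation* 208, 203–219.

Doberkat, E.-E. and Sánchez Terraf, P. (2017). Stochastic nondeterminism and effectivity functions. *Journal of Logic and Computation* 27. arXiv:1405.7141.

Fijalkow, N., Klin, B. and Panangaden, P. (2017). Expressiveness of probabilistic modal logics, revisited. *ICALP 2017*, LIPIcs, article 105.

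Herriger, P. (2013). Countable random sets: uniqueness in law and constructiveness. *Journal of Theoretical Probability* 26. arXiv:1206.6227.

Kechris, A. S. (1995). *Classical Descriptive Set Theory*. Springer.

Kendall, W. S. (2000). Stationary countable dense random sets. *Advances in Applied Probability* 32, 86–100.

Moroni, M. S. and Sánchez Terraf, P. (2026). The complexity of bisimilarity on pointmass processes. arXiv:2604.06443.

Pachl, J. and Sánchez Terraf, P. (2021). Semipullbacks of labelled Markov processes. *Logical Methods in Computer Science* 17(2). arXiv:1706.02801.

Rosenthal, H. P. (1970). On relatively disjoint families of measures, with some applications to Banach space theory. *Studia Mathematica* 37, 13–36.

Sánchez Terraf, P. (2011). Unprovability of the logical characterization of bisimulation. *Information and Computation* 209, 1048–1056.

Sánchez Terraf, P. (2015). Bisimilarity is not Borel. *Mathematical Structures in Computer Science*. arXiv:1211.0967.

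Segala, R. and Lynch, N. (1995). Probabilistic simulations for probabilistic processes. *Nordic Journal of Computing* 2, 250–273.
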